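# Continuous Onset of Bosons in a Mixed-Dimensional Bose-Fermi Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting bosons confined to an array of one-dimensional tubes and coupled to fermions that hop between the tubes. Homogeneous mean-field theory predicts that bosons always enter the Fermi gas through a first order transition. We derive the zero-temperature equation of state rigorously from the many-body Hamiltonian, in the limit of weak interspecies coupling and low density, at any mass ratio. For attraction, above an explicit value of the scaled fermion chemical potential, the limiting transition is continuous. We locate it exactly and show that the boson density vanishes as an inverse logarithm. For repulsion, a first order transition survives at small fermion chemical potential, while at large values any jump is a vanishing fraction of the predicted one.

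## I. Introduction

Whether two quantum gases mix or separate is among the first questions about any ultracold mixture. Species-selective optical lattices add a variant of it, since the two components can be made to move in different dimensions [1,2].

Malatsetxebarria, Marchetti and Cazalilla [3], building on Ref. [4], studied bosons in one-dimensional (1D) tubes immersed in a three-dimensional Fermi gas. They used the Bethe ansatz for the bosons and a spatially uniform mean field for the interspecies interaction. At small boson density $n$, the fermions then induce an energy proportional to $-n^2$, whereas fermionization costs only $n^3$. They concluded that the transition out of the pure Fermi gas is never continuous, for either sign of the coupling.

Later mean-field studies of other systems found that induced attractions modulate the density of a 1D gas. Examples are a gas in a cavity [5], a gas in a condensate [6], and a heavy-light Fermi mixture [7]. Fermion-mediated interactions have been derived rigorously for a three-dimensional mixture in a fixed volume [8]. To our knowledge, the mixed-dimensional transition has not been controlled beyond mean field.

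Here we derive its limiting equation of state without a mean-field assumption, and show that the conclusion of Ref. [3] fails in this limit. The bosons can gain the induced attraction at arbitrarily low density, by forming thin sheets with one atom per tube. For attractive coupling we prove that these sheets do not bind to one another.

The second step is a sharp inequality for orthonormal functions. For a quadratic interaction energy it is known [9,10]. For powers between two and three it follows, by the duality of Ref. [10], from the recently established sharp 1D Lieb-Thirring constants [11,12]. Our interaction is not a power, and adding sharp bounds for different powers loses sharpness. We use the cumulative mass matrix of Read and Schulz [11], which extends an idea of Benguria and Loss [13], and combine it with the profile of a single sheet.

Section II defines the model and states its equation of state. Section III treats the phase transitions, and Sec. IV discusses what remains open. The longer proofs are in the appendices.

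## II. Model

We take the tubes, labeled by $\mathbf R\in\mathbb Z^2$, in the lowest-band description underlying Ref. [3]. With $\hbar=1$,

$$
\begin{aligned}
H={}&\sum_{\mathbf R}\Big[-\sum_j\frac{\partial^2_{y_{\mathbf Rj}}}{2m_B}+g_{BB}\sum_{i<j}\delta(y_{\mathbf Ri}-y_{\mathbf Rj})\Big]\\
&+\sum_k\Big[-\frac{\partial_{x_k}^2}{2m_F}-t\Delta_k+g\sum_j\delta(x_k-y_{\mathbf R_kj})\Big].
\end{aligned}\tag{1}
$$

The $y_{\mathbf Rj}$ are the boson positions in tube $\mathbf R$, the $(x_k,\mathbf R_k)$ are the positions of spinless fermions, and $\Delta$ is the square-lattice Laplacian. In the notation of Ref. [3], $g=Ag_{BF}$. We allow $0<g_{BB}\le\infty$, which includes Fermi-Fermi mixtures, and assume $t>0$.

Let $\Omega(\mu_B,\mu_F)$ be the ground-state energy of $H-\mu_BN_B-\mu_FN_F$ per tube and unit length. We use Dirichlet boundary conditions and take the thermodynamic limit first. This limit exists by subadditivity.

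### A. Weak-coupling limit

We send $g\to0$ at fixed $m_B,m_F,t,g_{BB}$ and $\sigma=\operatorname{sign}g$. The boson kinetic energy, the interaction and the Fermi pressure are comparable on the scales

$$
n_0=\frac{8m_B^2m_F|g|^5}{225\pi^4t^2},\qquad \mu_F=|g|n_0\,\xi,\qquad \mu_B=\frac{n_0^2}{2m_B}\,\mu. \tag{2}
$$

We keep $\xi$ and $\mu$ fixed. In the variables of Ref. [3], this means $\tilde t\to\infty$ with $\xi=225\pi^4\tilde t^{\,2}\tilde\mu_F$.

### B. Zero-temperature free energy

Let $u=(u_1,\dots,u_N)$ be real orthonormal functions in $H_0^1(0,L)$, with density $\rho=|u|^2$. Define

$$
\omega(\xi,\mu)=\lim_{L\to\infty}\frac1L\inf_{N\ge0,\;u}\int_0^L\big[|u'|^2-\mu\rho-P(\rho)\big]dx,\qquad P(\rho)=(\xi-\sigma\rho)_+^{5/2}. \tag{3}
$$

By subadditivity the limit equals the infimum over $L$. It is finite by the Lieb-Thirring bound $\int|u'|^2\ge\mathrm{const}\int\rho^3$ [14].

**Theorem 1.** *For all real $\xi,\mu$ and both signs of $g$,*

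$$
\lim_{g\to0}\frac{2m_B}{n_0^3}\,\Omega(\mu_B,\mu_F)=\omega(\xi,\mu). \tag{4}
$$

The proof is in App. A. Since $\Omega$ is concave in $\mu_B$, every limit point of the boson density $n_B/n_0$ lies between the two one-sided values of $n=-\partial_\mu\omega$.

Restricting Eq. (3) to plane waves gives

$$
\omega_{\rm hom}=\min_{n\ge0}\big[\pi^2n^3/3-\mu n-P(n)\big], \tag{5}
$$

which is the free energy of Ref. [3] in this limit.

## III. Phase diagram

For $\xi>0$ we remove the constant and linear parts of $P$ and set

$$
F(\rho)=P(\rho)-\xi^{5/2}+\tfrac52\sigma\xi^{3/2}\rho,\qquad G(\rho)=F(\rho)/\rho,\qquad E[u]=\int\big[|u'|^2-F(\rho)\big]dx .
$$

The pure Fermi gas, with $\omega=-\xi^{5/2}$, is the equilibrium phase exactly for

$$
\mu\le\mu_c=\tfrac52\sigma\xi^{3/2}+\inf_{N\ge1,\;u}E[u]/N. \tag{6}
$$

Because $G'(0)>0$, the function $\pi^2n^2/3-G(n)$ has its minimum at $n>0$. Equation (5) therefore predicts a density jump for every $\xi>0$.

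### A. Attractive interactions

For $\sigma=-1$, define $\kappa>0$, $r_m$ and $J$ by

$$
G(r_m)=\kappa^2,\qquad \int_0^{r_m}\frac{d\rho}{\sqrt{\kappa^2-G(\rho)}}=1,\qquad J=2\int_0^{r_m}\sqrt{\kappa^2-G(\rho)}\,d\rho-\kappa^2. \tag{7}
$$

**Theorem 2.** *Let $g<0$ and $\xi\ge4$. Every orthonormal family satisfies $E[u]\ge NJ$, and $\mu_c=-\frac52\xi^{3/2}+J$. The transition is continuous, with*

$$
n=\frac{2\kappa+o(1)}{\ln[1/(\mu-\mu_c)]}\qquad\text{as }\mu\downarrow\mu_c. \tag{8}
$$

We prove the inequality here, with a remainder, and deduce Eq. (8) in App. B.

*A single sheet.* Differentiating $G(\rho)=\int_0^1F'(\tau\rho)\,d\tau$ gives

$$
G'=\tfrac{15}4\int_0^1\tau(\xi+\tau\rho)^{1/2}d\tau,\qquad G''=\tfrac{15}8\int_0^1\tau^2(\xi+\tau\rho)^{-1/2}d\tau .
$$

Together with the Cauchy-Schwarz inequality, these formulas imply

$$
G'''<0,\qquad G'G''\ge\tfrac98,\qquad 0<G''\le2\beta,\qquad \beta=\frac5{16\sqrt\xi}. \tag{9}
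$$

The ratio $G'(\rho)/\rho$ decreases from $\infty$ to $0$. Hence the first integral in Eq. (7) increases from $0$ to $\infty$ with $r_m$, and Eq. (7) has a unique solution.

That solution defines a smooth even function $r(z)\ge0$ on $[-\frac12,\frac12]$ with

$$
-r''=2G'(r),\qquad r(\pm\tfrac12)=0,\qquad r(0)=r_m .
$$

Put $f=r'/2$ and $l=-f'=G'(r)$. Then $f^2+G(r)=\kappa^2$, and an integration by parts gives

$$
J=\int\big[f^2-G(r)\big]dz=\int\big[rl-G(r)-f^2\big]dz. \tag{10}
$$

The sheet is $\varphi(x)=\sqrt{r(z(x))}$, where $dz/dx=r(z)$. It is normalized and satisfies $\varphi'=f\varphi$. Consequently $E[\varphi]=J$, $-\varphi''-F'(\varphi^2)\varphi=-\kappa^2\varphi$, and $\varphi=O(e^{-\kappa|x|})$.

We need two further bounds. Equation (9) gives $l''=G''r''+G'''r'^2\le-9/4$. The equation for $r$ gives $r_m\le G'(r_m)/4\le\frac{15}{32}\sqrt{\xi+r_m}$, so $r_m\le\frac35\sqrt\xi$ when $\xi\ge4$.

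*The energy of $N$ orbitals.* Consider the matrix

$$
S(x)=\int_{-\infty}^xuu^{\mathsf T}dx'-\tfrac12 .
$$

It increases from $-\frac12$ to $\frac12$ times the identity. At a given $x$, let $z_i$ and $e_i$ be its eigenvalues and eigenvectors. We write $\langle\cdot\rangle$ for the average over $z=z_i$ with weights $(e_i\cdot u)^2/\rho$, and $\langle\!\langle\cdot\rangle\!\rangle$ for the average over two independent copies $z_1,z_2$.

For a smooth function $p$, with divided difference $p[z_1,z_2]$,

$$
\big(u\cdot p(S)u\big)'=2u'\cdot p(S)u+\rho^2\langle\!\langle p[z_1,z_2]\rangle\!\rangle,\qquad \big(\operatorname{Tr}p(S)\big)'=\rho\langle p'\rangle. \tag{11}
$$

These rules follow from $S'=uu^{\mathsf T}$ for polynomials, and then by approximation. The second implies $\int\rho\langle p\rangle dx=N\int p\,dz$.

Let $v=u'-f(S)u$, and let $s^2$ be the variance of $z$. Define

$$
\mathcal A^2=\int|v|^2,\qquad \Sigma^2=\int\rho^2s^2,\qquad \mathcal D^2=\int\rho\langle(\rho-r)^2\rangle .
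$$

Completing the square and using Eq. (11),

$$
|u'|^2=|v|^2+\big(u\cdot f(S)u\big)'-\rho^2\langle\!\langle f[z_1,z_2]\rangle\!\rangle-\rho\langle f^2\rangle .
$$

The quantity $-f[z_1,z_2]$ is the mean of $l$ between $z_1$ and $z_2$. Since $l''\le-9/4$, it exceeds $(l(z_1)+l(z_2))/2$ by at least $\frac3{16}(z_1-z_2)^2$. Also, by Eq. (9),

$$
G(\rho)\le G(r)+l(\rho-r)+\beta(\rho-r)^2 .
$$

Integrating over $x$ and using Eq. (10), we obtain

$$
E[u]-NJ\ge\mathcal A^2+\tfrac38\Sigma^2-\beta\mathcal D^2. \tag{12}
$$

*Control of $\mathcal D$.* The function

$$
\Psi=\rho\,u\cdot Su-2u\cdot Sr(S)u+\operatorname{Tr}\big[Sr(S)^2\big]
$$

vanishes at $x=\pm\infty$. Its first term is the boundary term of Ref. [11] with a linear weight.

We differentiate $\Psi$ with Eq. (11) and substitute $u'=v+f(S)u$. Writing $r_i=r(z_i)$ and $f_i=f(z_i)$, we use $(zr)[z_1,z_2]=\frac12(r_1+r_2)+\frac12(z_1+z_2)\,r[z_1,z_2]$ to find

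$$
\Psi'=2v\cdot Y(S)u+\rho\langle(\rho-r)^2\rangle+\rho^2\big\langle\!\big\langle(z_1+z_2)\big(f_1+f_2-r[z_1,z_2]\big)\big\rangle\!\big\rangle, \tag{13}
$$

where $Y(z)=\rho(z+\langle z\rangle)-2zr(z)$.

The last term is nonnegative. Indeed, for $z_1<z_2$,

$$
f_1+f_2-r[z_1,z_2]=\frac1{z_2-z_1}\int_{z_1}^{z_2}(z-z_1)(z_2-z)f''(z)\,dz ,
$$

and this has the sign of $z_1+z_2$ because $f''=-l'$ is odd and increasing.

The two expressions

$$
Y=2z(\rho-r)-\rho(z-\langle z\rangle)=(z+\langle z\rangle)(\rho-r)-r(z-\langle z\rangle)
$$

show that $|Y|\le|\rho-r|+\sqrt{\rho r_m}\,|z-\langle z\rangle|$. Integrating Eq. (13) therefore gives $\mathcal D^2\le2\mathcal A(\mathcal D+\sqrt{r_m}\,\Sigma)$, and hence

$$
\mathcal D^2\le4\mathcal A^2+4\sqrt{r_m}\,\mathcal A\Sigma .
$$

Inserting this in Eq. (12) leaves the quadratic form $(1-4\beta)\mathcal A^2-4\beta\sqrt{r_m}\,\mathcal A\Sigma+\frac38\Sigma^2$. It is positive definite, because

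$$
4\beta+\tfrac{32}3\beta^2r_m\le\frac{15}{8\sqrt\xi}<1 .
$$

Thus, for some $c_\xi>0$ independent of $N$,

$$
E[u]-NJ\ge c_\xi\int\big(|v|^2+\rho^2s^2\big)dx. \tag{14}
$$

The sheet attains equality, which fixes $\mu_c$.

This explains why the Landau argument of Ref. [3] fails. The induced attraction acts within each sheet, so its contribution at low density is linear in $n$. The remaining interaction between sheets is exponentially small and costs energy. The onset also lies strictly below the one predicted by Eq. (5), since otherwise $\omega\le\omega_{\rm hom}$ would force a kink in $\omega$.

### B. Repulsive interactions

**Theorem 3.** *Let $g>0$.*

*(a) For sufficiently small $\xi>0$, the transition is first order. It occurs at $\mu_c=(3\pi/2)^{2/3}\xi^{5/3}$, where the pure Fermi gas coexists with the pure Bose gas.*

*(b) Let $\kappa_0=15\sqrt\xi/16$. As $\xi\to\infty$,*

$$
\mu_c=\tfrac52\xi^{3/2}-\kappa_0^2\big[\tfrac13+O(\xi^{-1/2})\big],\qquad n(\mu_c^+)\le\frac{C\kappa_0}{\ln\xi}. \tag{15}
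$$

The proof is in App. C. At large $\xi$, Eq. (5) has $3/\pi^2$ in place of $1/3$ and predicts a jump asymptotic to $3\kappa_0/\pi^2$. The true jump, if there is one, is a vanishing fraction of this value.

## IV. Conclusions and Outlook

We have obtained the exact weak-coupling equation of state of the mixed-dimensional mixture. In this limit, fermionization does not force a first order transition. For attraction and $\xi\ge4$, the onset is continuous, with the location and density law of Theorem 2. For repulsion, a first order transition occurs at small $\xi$.

The scope of these results is limited in three ways.

- They concern $g\to0$ at fixed $\xi$. At small nonzero $g$, Theorem 2 excludes a jump of the predicted size $n_0$ at the onset, but not a residual jump of size $o(n_0)$. We give no error estimate for the $^{174}$Yb-$^6$Li parameters of Ref. [3].
- We have not determined the order of the transition for attraction with $0<\xi<4$, or for repulsion beyond small $\xi$. The case $t=0$ is not covered.
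- A lattice of sheets reproduces the free energy near the continuous onset, but we have not proved long-range crystalline order for Eq. (1).

## Appendix A: Proof of Theorem 1

Let $\varepsilon=|g|$. Measure lengths in units of $1/n_0$ and energies in units of $|g|n_0$. The grand-canonical Hamiltonian becomes

$$
\nu\sum_{\mathbf R}(H_{\mathbf R}-\mu N_{\mathbf R})+\sum_k(h+\sigma\varrho-\xi)_k,\qquad h=-b^2\partial_x^2-T\Delta .
$$

Here $H_{\mathbf R}=-\sum_j\partial_j^2+c\sum_{i<j}\delta(y_i-y_j)$, and $\varrho$ is the sum of delta functions at the boson positions. The parameters obey

$$
b^2\asymp\nu\asymp\varepsilon^4,\qquad T\asymp\varepsilon^{-6},\qquad c\gtrsim\varepsilon^{-5},\qquad \nu=(15\pi^2bT)^{-1}.
$$

For functions of $(x,\mathbf R)$, the symbol $\int$ includes the sum over tubes in the box. We set $Q=\sum_{\mathbf R}(H_{\mathbf R}+N_{\mathbf R}+L)$ and take the box commensurate with all the cells below.

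**Upper bound.** Repeat any family $u$ periodically along every tube, and use the boson wave function $|\det u_i(y_j)|$ [15]. It has the kinetic energy and density of $u$, and no interaction energy.

Put the fermions in the ground state of $h+\sigma\rho(x)-\xi$. At bounded energies the transverse density of states is $(1+o(1))/(4\pi T)$. Dirichlet bracketing in $x$ then bounds their energy by $-\nu\int[P(\rho)-o(1)]$. This proves the upper bound in Eq. (4).

For the lower bound, fix a small $\eta$, a large $K>\max(1,\xi)$, and a small length $\ell$. All $o(1)$ terms refer to $\varepsilon\to0$ with these fixed, uniformly in the box.

### 1. Local exclusion

We follow the method of Ref. [16]. On a Neumann interval $I$, two bosons have energy $E_2\ge c_1\min(c/|I|,|I|^{-2})$. Averaging over pairs shows that $k\ge2$ bosons have energy at least $kE_2/2$. Cutting $I$ into $\lfloor n/2\rfloor$ equal parts then gives, for $n\ge2$ bosons and $c|I|\ge1$,

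$$
H_I\ge c_0n^2/|I|^2. \tag{A1}
$$

Divide each tube into cells of length $a\asymp\varepsilon^{9/2}$, with $\ell/a$ an integer. Note that $ca\to\infty$. Let $V_0=1/a$ on cells containing exactly one boson, and $V_0=0$ elsewhere. By Eq. (A1), the multiply occupied cells obey

$$
\sum_{\text{cells with }n\ge2}n^2\le Ca^2Q. \tag{A2}
$$

For any potential $0\le U\le a^{-2}$ on one tube,

$$
\sum_jU(y_j)\le H_{\mathbf R}+C\int_0^L(1+U^{3/2})\,dx. \tag{A3}
$$

To see this, partition the tube into intervals with $|I|\int_I(1+U)=1/4$, extending the last one if necessary. Each has $c|I|\ge1$, and on each $U\le\frac12(-\partial^2+|I|^{-2})$ as Neumann forms. By Eq. (A1), an interval contributes at least $-C|I|^{-2}$ to $H_{\mathbf R}-\sum_jU(y_j)$. Hölder's inequality gives $|I|^{-2}\le8\int_I(1+U)^{3/2}$, which proves Eq. (A3).

### 2. Densities averaged over tubes

Take nested square blocks of $m^j$ tubes, for $j=0,\dots,5$, with $m\asymp\varepsilon^{-1}$. Let $\mathbb E_j$ be the block average at fixed $x$, and set

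$$
V_j=\mathbb E_jV_0,\qquad q_j=(am^j)^{-1},\qquad K_j=\varepsilon^{-1/4}q_j .
$$

A superscript $(\mathbf R)$ will mean that the contribution of tube $\mathbf R$, which is at most $q_j$, is omitted. A function of $V_j^{(\mathbf R)}$ is an external potential for that tube. This device comes from Ref. [17].

Let $\phi(V)=\lambda V^2\min(1,V/K_j)^{24}$, with $\lambda$ a small constant. Apply Eq. (A3) with $U=\phi(V_j^{(\mathbf R)})$ and sum over tubes:

$$
\int_{V_j>0}V_j\,\phi(V_j-q_j)\le CQ+C\int\phi(V_j)^{3/2}.
$$

The function $V_j$ takes values that are multiples of $q_j$.

- Where $V_j\ge2q_j$, we have $\phi(V_j-q_j)\ge2^{-26}\phi(V_j)$ and $\phi^{3/2}\le\sqrt\lambda\,V_j\phi$. The last term is absorbed on the left.
- Where $V_j=q_j$, we have $\phi^{3/2}\le\varepsilon^9q_j^3\le CV_j$. This contributes at most $CN_B$.

Hence $\int_{V_j\ge K_j}V_j^3\le CQ$. Since $K_j\to\infty$ for $j\le4$ and $K_5\to0$, the functions $X_j=(V_j-K_j)_+$ and $V=V_5$ satisfy

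$$
\sum_{j\le4}\int X_j^{5/2}\le o(1)Q,\qquad \int V^3\le CQ. \tag{A4}
$$

Next, let a bar denote the average over consecutive $x$-intervals of length $\ell$. Let $\chi(w)=\max(-1,\min(w,1))$, and take

$$
U=\chi_{\mathbf R}-\overline{\chi_{\mathbf R}},\qquad \chi_{\mathbf R}=\chi\big(V^{(\mathbf R)}-\bar V^{(\mathbf R)}\big).
$$

The primitive of $U$ is bounded by $2\ell$, so integration by parts gives $\sum_jU(y_j)\le2\ell(H_{\mathbf R}+N_{\mathbf R})$. Sum over tubes, restore the omitted tube at a cost $O(q_5N_B)$, and use Eq. (A2). This yields

$$
\int(V-\bar V)\chi(V-\bar V)\le(2\ell+o(1))Q .
$$

We have $|w|^{5/2}\le K^{3/2}w\chi(w)+K^{-1/2}|w|^3$. With Eq. (A4), the function $V_K=\min(\bar V,K)$ therefore obeys

$$
\int|V-V_K|^{5/2}\le C\big(K^{-1/2}+K^{3/2}\ell+o(1)\big)Q. \tag{A5}
$$

### 3. Smoothing the interaction

Freeze the bosons and extend the fermion wave functions by zero to $\mathbb R\times\mathbb Z^2$. The term $-\xi$ then acts only inside the box. We first use $-\eta b^2\partial_x^2$, with Neumann conditions on the cells.

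On a singly occupied cell, $\big||\psi(y)|^2-\|\psi\|^2/a\big|\le2\|\psi\|\|\psi'\|$. Thus

$$
-\eta b^2\partial_x^2+\sigma\delta_y\ge(\sigma-\theta)/a,\qquad \theta=C\varepsilon^{1/4}/\eta .
$$

Let $h'$ be the direct sum of the operators $-\eta b^2\partial_x^2+\sigma\varrho$ on the multiply occupied cells. On a unit interval, orthonormal functions with total kinetic energy $\mathcal T$ have density at most $C\sqrt{1+\mathcal T}$, as one sees by splitting their cosine series at energy $1+\mathcal T$. Since $a\le\eta b^2$, rescaling shows that a cell with $n$ bosons contributes at most $Cn^2/a$ to $\operatorname{Tr}h'_-$. By Eq. (A2),

$$
\operatorname{Tr}h'_-\le CaQ=o(\nu)Q .
$$

We now average over tubes. Suppose that a block operator $A\ge0$ has the constant as its only zero mode, with gap $\gamma\ge4K'$. If $0\le U\le K'$ has block mean $U_0$ and $|\alpha|\le2$, then

$$
A+\alpha U\ge(\alpha-8K'/\gamma)\,U_0. \tag{A6}
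$$

Indeed, split a normalized vector into its constant part and a remainder of norm $y$. The expectation of $A+\alpha(U-U_0)$ is at least $(\gamma-2K')y^2-4\sqrt{K'U_0}\,y$, and minimizing over $y$ gives Eq. (A6).

Take for $A$ the Neumann restriction of $-\eta T\Delta$ to a block of level $j+1$. Then $\gamma\ge4\eta T/m^{j+1}$, so $8K_j/\gamma\le\theta$. Define

$$
W_0=V_0,\qquad W_{j+1}=\mathbb E_{j+1}\min(W_j,K_j).
$$

By induction, $W_j\le V_j$ and $0\le V-W_5\le\sum_{j\le4}\mathbb E_5X_j$. Each truncation costs at most $2X_j$. Five applications of Eq. (A6) therefore give

$$
h+\sigma\varrho\ge\big[(1-6\eta)h+\sigma V_K\big]+\big[\eta h-Z\big]+h', \tag{A7}
$$

$$
Z=|V-V_K|+6\theta V+\sum_{j\le4}(2X_j+\mathbb E_5X_j).
$$

The trace of the negative part is subadditive, so the three terms of Eq. (A7) can be estimated separately.

We use Rumin's form of the Lieb-Thirring inequality [18]. If a nonnegative translation-invariant operator has at most $Be^p$ states per unit volume below every energy $e$, then subtracting a potential $Z\ge0$ gives negative eigenvalues with total modulus at most $C_pB\int Z^{1+p}$.

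For $h$, we have $p=3/2$ and $B=C\nu$. Equations (A4) and (A5) give

$$
\operatorname{Tr}(\eta h-Z)_-\le C\nu\eta^{-3/2}\big(K^{-1/2}+K^{3/2}\ell+o(1)\big)Q. \tag{A8}
$$

### 4. The Fermi pressure

The potential $U=\sigma V_K-\xi$, set to zero outside the box, is bounded and independent of $x$ on each interval of length $\ell$. With Neumann conditions, such an interval contributes at most

$$
\frac{2\ell}{3\pi b}\operatorname{Tr}(-T\Delta+U)_-^{3/2}+\operatorname{Tr}(-T\Delta+U)_- \tag{A9}
$$

to $\operatorname{Tr}(h+U)_-$. By Rumin's bound with $p=1$, the second terms sum to $O(\nu b/\ell)Q=o(\nu)Q$.

For the first term we use the sharp two-dimensional inequality of Laptev and Weidl [19]:

$$
\operatorname{Tr}(-T\nabla^2-W)_-^{3/2}\le\frac1{10\pi T}\int_{\mathbb R^2}W_+^{5/2}.
$$

It transfers to the lattice as follows. Bilinear interpolation is injective and increases neither the norm nor the Dirichlet form. Its $L^2$ distance from the piecewise constant extension is at most $C\langle\psi,-\Delta\psi\rangle^{1/2}$. By the min-max principle, the negative lattice eigenvalues thus lie above those of the continuum operator

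$$
-\big(T-C\|U\|_\infty\sqrt T\big)\nabla^2-(1+T^{-1/2})U_- .
$$

Since $\frac2{3\pi b}\cdot\frac1{10\pi T}=\nu$, we conclude that

$$
\operatorname{Tr}\big[(1-6\eta)h+U\big]_-\le\nu(1+C\eta)\int P(V_K)+o(\nu)Q .
$$

Given $\delta>0$, choose $\eta$, then $K$, then $\ell$, and finally $\varepsilon$. The Hamiltonian divided by $\nu$ is then at least

$$
\sum_{\mathbf R}(H_{\mathbf R}-\mu N_{\mathbf R})-(1+\delta)\int P(V_K)-\tfrac\delta2Q. \tag{A10}
$$

### 5. Reduction to one tube

Let $w=\min(\bar V^{(\mathbf R)},K)$ on tube $\mathbf R$. For either sign of $g$, we have $P'(V_K)(\bar V-V_K)\ge0$. Using $|w-V_K|\le q_5$ and Eq. (A2),

$$
\int P(V_K)\le\int\big[P(w)+P'(w)(\varrho-w)\big]+o(1)Q. \tag{A11}
$$

When the other tubes are frozen, each tube is now a Lieb-Liniger gas in a uniformly bounded external potential. Cut it into Neumann intervals of a fixed length $D$. Equation (A1) bounds the number of particles in a minimizer.

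As $c\to\infty$, the ground-state energy on an interval converges to that of free fermions, uniformly in the potential. To see this, note that any sequence of minimizers is bounded in $H^1$. A subsequence converges in $L^2$, and by compactness of the trace its limit vanishes when two particles meet. The mapping of Ref. [15] applies to this limit.

By eigenvalue interlacing, replacing Neumann by Dirichlet conditions costs at most a constant per interval, independent of $D$. The occupied Dirichlet orbitals form an admissible family in Eq. (3). For their density $\rho$, convexity gives $P(w)+P'(w)(\rho-w)\le P(\rho)$.

Let $\varepsilon\to0$ and then $D\to\infty$. The lower limit in Eq. (4) is at least the value of Eq. (3) with the integrand

$$
(1-\delta)|u'|^2-(\mu+\delta)\rho-(1+\delta)P(\rho)-\delta .
$$

This value is finite and concave in $\delta$ near zero, and hence continuous there. Sending $\delta\to0$ completes the proof.

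## Appendix B: Density near the continuous onset

Put $\tau=\mu-\mu_c$, $\lambda=\ln(1/\tau)$ and $\Pi(\tau)=\omega(\xi,\mu_c)-\omega(\xi,\mu)$.

**Upper bound.** Only families with $\mathcal R=E[u]-NJ\le\tau N$ can improve on the pure Fermi gas. For these, Eq. (14) gives $\mathcal A^2+\Sigma^2\le C\tau N$.

Where $\rho>0$, Eq. (11) implies

$$
\langle z\rangle'=\rho+2\operatorname{Cov}(z,f)+2v\cdot(S-\langle z\rangle)u/\rho .
$$

Since $f$ is Lipschitz and $|f|\le\kappa$,

$$
\rho\le\langle z\rangle'+Cs^2+|v|^2/\rho,\qquad |\rho'|\le2\kappa\rho+2\sqrt\rho\,|v| .
$$

Multiply the first inequality by a cutoff that rises from $0$ to $1$, linearly in $\ln\rho$, on $\delta\le\rho\le\delta e^\Lambda$. Integrate by parts and use $|\langle z\rangle|\le\frac12$. With $\bar n=N/L$, the result is

$$
\bar n\le\delta e^\Lambda+\frac{\kappa+C\sqrt{\tau\bar n/\delta}}\Lambda+\frac{C\tau\bar n}{\delta^2}.
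$$

Choose $\delta=\lambda\sqrt\tau$ and $\delta e^\Lambda=\lambda^{-2}$. Then $\Lambda\sim\lambda/2$ and $\bar n\le(2\kappa+o(1))/\lambda$. As $\mathcal R\ge0$, it follows that $\Pi\le(2\kappa+o(1))\tau/\lambda$.

**Lower bound.** Take $N$ translates of $\varphi$ with spacing $D$, smoothly cut off at distance $2D$ and normalized. Use an orthonormal basis of their span. Within distance $D/2$ of each center, let $W$ be the corresponding translate of $F'(\varphi^2)$, and let $W=0$ elsewhere.

With $F^*\ge0$ the Legendre transform of $F$, we have

$$
F(\rho)\ge W\rho-F^*(W),\qquad \int F^*(W)\le N\int F^*\big(F'(\varphi^2)\big)=N(J+\kappa^2).
$$

The Gram matrix of the translates and their matrix of $-\partial^2-W$ are banded, with off-diagonal entries $O(De^{-\kappa D})$. The diagonal entries of the latter are at most $-\kappa^2+O(e^{-2\kappa D})$. Off-diagonal entries first enter the trace over the span at second order, so

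$$
E[u]\le N\big[J+O(D^2e^{-2\kappa D})\big].
$$

Taking $D=(\lambda+3\ln\lambda)/(2\kappa)$ and $N\to\infty$ gives $\Pi\ge(2\kappa-o(1))\tau/\lambda$.

Thus $\Pi\sim2\kappa\tau/\lambda$. Since $\Pi$ is convex, comparing its values at $\tau$ and at nearby multiples of $\tau$ gives Eq. (8) for both one-sided derivatives.

## Appendix C: Proof of Theorem 3

**Small $\xi$.** Define $k$ by $2k^3/(3\pi)=\xi^{5/2}$. We show that

$$
\int\big[|u'|^2-k^2\rho+\xi^{5/2}-P(\rho)\big]dx\ge0. \tag{C1}
$$

Where $\rho\le\xi$, concavity gives $\xi^{5/2}-P\ge\xi^{3/2}\rho\ge k^2\rho$ for small $\xi$. The rest of the line consists of intervals $I$ on which $P=0$, with $\rho=\xi$ at both ends.

If $|I|\le\pi/(\sqrt2k)$, the Dirichlet Poincaré inequality for $\sqrt\rho-\sqrt\xi$ gives

$$
\int_I|u'|^2\ge\int_I(k^2\rho-2k^2\xi).
$$

This suffices, since $2k^2\xi\le\xi^{5/2}$.

On a longer interval, add and subtract the boundary term $2\lambda\xi$, and compare with the Robin Laplacian of parameter $\lambda$. Its wave numbers solve $k_j|I|+2\arctan(k_j/\lambda)=j\pi$, so $k_j\ge j\pi/(|I|+2/\lambda)$. The density matrix restricted to $I$ lies between $0$ and $1$.

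The function $2X/3-\sum_{j\ge1}(1-j^2/X^2)_+$ is continuous and positive, and tends to $1/2$. It is therefore at least some $c_2>0$ for $X\ge1/\sqrt2$. Taking $X=k(|I|+2/\lambda)/\pi$ and $\lambda=\xi^{3/4}$, the interval contributes at least

$$
c_2k^2-2\xi^{5/2}/\lambda-2\lambda\xi=c_2k^2-4\xi^{7/4}.
$$

This is positive for small $\xi$, because $k^2\asymp\xi^{5/3}$. Equation (C1) follows.

Hence $\omega=-\xi^{5/2}$ for $\mu\le k^2$. A uniform Bose gas gives $\omega\le-2\mu^{3/2}/(3\pi)$ for $\mu>0$, and the two expressions agree at $\mu=k^2$. Thus $\mu_c=k^2$ and $n(\mu_c^+)\ge k/\pi$. The coexisting uniform gas has density $k/\pi>\xi$ and contains no fermions.

**Large $\xi$.** Measure lengths in units of $1/\kappa_0$. Then

$$
2\rho^2-\tfrac58\xi^{-1/2}\rho^3\le F(\rho)\le2\rho^2 .
$$

The trial density $\frac12\operatorname{sech}^2x$ gives $\inf E/N\le-\frac13+C\xi^{-1/2}$.

Let $-\kappa_j^2$ be the $N$ lowest eigenvalues of $-\partial^2-4\rho$, with $\kappa_j=0$ for missing ones. As in Ref. [10], we apply the sharp inequality $\sum\kappa_j^3\le\frac3{16}\int(4\rho)^2$ [14]:

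$$
E\ge\sum_{j\le N}\big(\tfrac23\kappa_j^3-\kappa_j^2\big)\ge-\frac N3+\frac13\sum_{j\le N}(\kappa_j-1)^2 .
$$

This proves the formula for $\mu_c$. It also shows that, just above $\mu_c$, any family improving on the pure Fermi gas has at least $N/2$ of the $\kappa_j$ within $\delta=C\xi^{-1/4}$ of $1$.

We count these eigenvalues by a version of the argument of Craig and Simon [20]. The Jost function $a(\zeta)$ of the potential $-4\rho$ is analytic for $\operatorname{Re}\zeta>0$ and vanishes at the positive $\kappa_j$. Its Volterra equation gives $|a|\le e^{4N/|\zeta|}$. Dividing out these zeros by Blaschke factors in the disc $|\zeta-1|\le\frac12$ gives

$$
|a(1+i\delta)|\le e^{8N}(C\delta)^{N/2}.
$$

For $x<0$ and $y>L$, the resolvent at energy $-\zeta^2$ has kernel $e^{-\zeta(y-x)}/(2\zeta a(\zeta))$. At $\zeta=1+i\delta$ the resolvent has norm at most $1/(2\delta)$, so $|a(1+i\delta)|\ge\delta e^{-L}/4$.

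Comparing the two bounds as $L\to\infty$ gives $N/L\le C/\ln\xi$. By Eq. (6), each family lowers the grand potential by at most $(\mu-\mu_c)N$. Restoring the units gives the density bound in Eq. (15).
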